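\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Larger Odd-Sunflower-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{odd-sunflower} is a family of two or more nonempty sets in which all nonzero degrees are odd. Frankl, Pach, and P\'alv\"olgyi found families of $1.5021^n$ subsets of an $n$-element set that contain no odd-sunflower. We raise this bound to $1.551^n$. To three decimal places, this is the base that Deuber, Erd\H os, Gunderson, Kostochka, and Meyer obtained when only ordinary sunflowers are forbidden. The proof uses a generalization of the wreath product, in which extremal families serve as ingredients of their own construction.
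\end{abstract}

\maketitle

\section{Introduction}

Three or more distinct sets form a \emph{sunflower} if all their pairwise intersections coincide~\cite{ErR60}. Let $f(n)$ be the largest number of subsets of $[n]=\{1,\dots,n\}$ among which there is no sunflower, and put $\mu=\lim f(n)^{1/n}$. The conjecture of Erd\H os and Szemer\'edi~\cite{ErSz78} that $\mu<2$ is now a theorem. Naslund and Sawin~\cite{NaS17} proved $\mu<1.89$, and Della Fiore has recently lowered this to $\mu<1.8505$; see~\cite{CoDF26}. For sunflowers with any fixed number of petals, the conjecture was settled by Buci\'c, He, and Lee~\cite{BuHL26}. In the other direction, Deuber \emph{et al.}~\cite{DeEGKM97} showed that $\mu>1.551$, and an unpublished bound of $1.554$ is reported in~\cite{NaS17}.
\smallskip

Frankl, Pach, and P\'alv\"olgyi~\cite{FrPP24} proposed a parity version of the problem.

\begin{definition}
An \emph{odd-sunflower} is a family of two or more nonempty sets such that each point of their union belongs to an odd number of them. A family is \emph{odd-sunflower-free} if none of its subfamilies is an odd-sunflower.
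\end{definition}

Write $f_{odd}(n)$ for the largest size of an odd-sunflower-free family of subsets of $[n]$, and $\mu_{odd}=\lim f_{odd}(n)^{1/n}$. A sunflower of three nonempty sets is an odd-sunflower, so $\mu_{odd}\le\mu$. The new condition is much more restrictive, as it excludes minimal configurations with arbitrarily many members. The main theorem of~\cite{FrPP24} states that
$$\mu_{odd}>1.502148.$$
It is proved with direct sums, which go back to Abbott, Hanson, and Sauer~\cite{AbHS72}, and with wreath products. Petr and Turek~\cite{PeT24} studied a relaxation of the problem with a view to upper bounds. To our knowledge, the lower bound has not been improved. We prove the following.

\begin{theorem}\label{thm:main}
We have $\mu_{odd}>1.551$. In particular, for all sufficiently large $n$,
$$f_{odd}(n)>1.551^n.$$
\end{theorem}

Together with the upper bound quoted above, this gives
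$$1.551<\mu_{odd}\le\mu<1.8505.$$

In a wreath product, each point of an outer family is replaced by a block. The two states of the point become ``empty block'' and ``any member of an inner family.'' Our first observation is that both states may be replaced by large families, as long as a parity condition holds between them. Such pairs of families can be nested to any depth. The outer families must then be counted with weights, and we do not know the best ones. However, a single unknown constant $c$ bounds their performance for all weights. Applying the construction to six ordinary points and many points of very small weight, we obtain an inequality between $c$ and the growth rate. It implies Theorem~\ref{thm:main} whatever the value of $c$ is.
\smallskip

Section~\ref{sec:cap} sets up the weighted problem and defines $c$. The generalized wreath product is described in Section~\ref{sec:sub}, and Section~\ref{sec:odd} supplies two constructions to which it applies. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and close with some remarks and open questions.

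\section{Direct Sums and Capacity}\label{sec:cap}

It is convenient to pass to complements and to allow repeated sets.

\begin{definition}
A sequence of sets $G_1,\dots,G_m$ is \emph{balanced} if $m$ is odd and every point lies either in all terms or in an even number of them. Its \emph{kernel} is $G_1\cap\dots\cap G_m$. A family is \emph{rigid} if every balanced sequence of its members is constant.
\end{definition}

The points lying in an odd number of terms of a balanced sequence are exactly the points of its kernel $S$. Hence, for every set $L$,
\begin{equation}\label{eq:parity}
\sum_{i=1}^m |G_i\cap L|\equiv |S\cap L|\pmod 2.
\end{equation}

As in~\cite{FrPP24}, the \emph{direct sum} of two families on disjoint ground sets is $\G+\HH=\{G\cup H: G\in\G,\ H\in\HH\}$. We write $\G^{(N)}$ for the direct sum of $N$ disjoint copies of $\G$, with $\G^{(0)}=\{\emptyset\}$. The restriction of a balanced sequence to a part of the ground set is balanced. Therefore, a direct sum of rigid families is rigid.

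Let $r(n)$ be the largest size of a rigid family on $n$ points. Then $r(n+n')\ge r(n)r(n')$, and Fekete's lemma gives a number
$$\rho=\lim_{n\to\infty} r(n)^{1/n}\in[1,2]\qquad\text{with}\qquad r(n)\le\rho^n\ \text{ for all } n.$$

\begin{lemma}\label{lem:compl}
We have $f_{odd}(n+1)\ge r(n)$, and thus $\mu_{odd}\ge\rho$.
\end{lemma}

\begin{proof}
Let $\R\subseteq 2^{[n]}$ be rigid, and let $\F=\{[n+1]\setminus G: G\in\R\}$. Every member of $\F$ contains $n+1$, so an odd-sunflower in $\F$ would have an odd number $m\ge3$ of members. Each point lies in none or in an odd number of them, hence in all or in an even number of their complements. These complements would form a nonconstant balanced sequence in $\R$.
\end{proof}

From now on, every point $v$ has a positive \emph{weight} $w(v)$, which is inherited by its copies. We put
$$w(G)=\prod_{v\in G}w(v),\qquad w(\G)=\sum_{G\in\G}w(G).$$
Let $\B_b=\{\emptyset,\{v\}\}$, where $w(v)=b$. Weighted counts of ordinary sunflower-free families appear in~\cite{CoDF26,LuYZ26}. In the next definition we also allow a construction to borrow any number of extra points of weight $1$, at the cost of a factor $\rho$ for each.

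For a nonempty family $\G$ and $N\ge0$, let
$$a_N(\G)=\sup\big\{w(\R)\rho^{-M}:\ M\ge0,\ \ \R\subseteq\G^{(N)}+\B_1^{(M)}\text{ is rigid}\big\}.$$
At most $r(M)\le\rho^M$ members of such an $\R$ have the same part in $\G^{(N)}$. So $0<a_N(\G)\le w(\G)^N$. Taking direct sums, we see that $a_{N+N'}(\G)\ge a_N(\G)a_{N'}(\G)$. Thus we can define the \emph{capacity} of $\G$ by
$$\Theta(\G)=\lim_{N\to\infty}a_N(\G)^{1/N}=\sup_{N\ge1}a_N(\G)^{1/N}.$$
Finally, put $\varphi(b)=\Theta(\B_b)$. By definition,
\begin{equation}\label{eq:phi}
w(\R)\le\varphi(b)^N\rho^M\qquad\text{for every rigid }\R\subseteq\B_b^{(N)}+\B_1^{(M)}.
\end{equation}

\begin{lemma}\label{lem:basic}
The capacity has the following properties.
\begin{enumerate}
\item[(i)] If $\G\subseteq\HH$, then $\Theta(\G)\le\Theta(\HH)$. If $\G$ is rigid, then $\Theta(\G)=w(\G)$.
\item[(ii)] $\Theta(\G+\HH)\ge\Theta(\G)\Theta(\HH)$.
\item[(iii)] $\varphi(1)=\rho$, and $\varphi(b)\ge1$ for every $b>0$.
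\item[(iv)] If the ground set of $\G$ consists of $n$ points of weight $1$ and $k$ points of weight $b$, then $\Theta(\G)\le\rho^n\varphi(b)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is clear. The rest of (i), as well as (ii), holds because direct sums preserve rigidity. Part (iii) follows from $r(N)\le a_N(\B_1)\le\rho^N$ and $\{\emptyset\}\subseteq\B_b$. For (iv), note that $\G^{(N)}+\B_1^{(M)}\subseteq\B_b^{(kN)}+\B_1^{(nN+M)}$, and apply~\eqref{eq:phi}.
\end{proof}

The constant mentioned in the introduction is the slope of $\varphi$ at zero. Its existence follows from a standard averaging argument; compare~\cite[Section~2]{CoDF26}.

\begin{lemma}\label{lem:slope}
The limit
$$c=\lim_{b\to0^+}\frac{\varphi(b)-1}{b}$$
exists and satisfies $0\le c\le\rho-1$. Moreover, $\varphi(b)\ge1+cb$ for every $b>0$.
\end{lemma}

\begin{proof}
Let $0<q<1$, and let $\R\subseteq\B_{qb}^{(N)}+\B_1^{(M)}$ be rigid. Keep each of the first $N$ points independently with probability $q$, and change the weight of the kept points to $b$. Discard the members of $\R$ that contain a point which was not kept. The expected weight of the remaining family is $w(\R)$. If $j$ points are kept, this weight is at most $\varphi(b)^j\rho^M$, by~\eqref{eq:phi}. Hence $w(\R)\le(1-q+q\varphi(b))^N\rho^M$, and so
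$$\varphi(qb)-1\le q(\varphi(b)-1).$$
This means that $(\varphi(b)-1)/b$ is nondecreasing in $b$. By Lemma~\ref{lem:basic}(iii), it is nonnegative and equals $\rho-1$ at $b=1$.
\end{proof}

\section{Generalized Wreath Product Constructions}\label{sec:sub}

Let $\G_0$ and $\G_1$ be nonempty families on the same ground set, with no common member. We say that $\G_1$ \emph{lies above} $\G_0$ if, in every balanced sequence of members of $\G_0\cup\G_1$, either all terms or an even number of terms belong to $\G_1$. In other words, membership in $\G_1$ behaves like one more point of the ground set. We say that $\G_0$ and $\G_1$ are \emph{separated} if no such sequence has terms in both families.

\begin{lemma}\label{lem:sub}
Let $\G=\G_0\cup\G_1$, and let $0<x\le\Theta(\G_0)$ and $0<y\le\Theta(\G_1)$.
\begin{enumerate}
\item[(i)] If $\G_1$ lies above $\G_0$, then $\Theta(\G)\ge x\,\varphi(y/x)\ge x+cy$.
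\item[(ii)] If $\G_0$ and $\G_1$ are separated, then $\Theta(\G)\ge x+y$.
\end{enumerate}
\end{lemma}

\begin{remark}
After complementation, the wreath product of~\cite{FrPP24} corresponds to the case where the only member of $\G_1$ is the whole ground set. For their basic inner family, $\G_0=\{\{1\},\{2\},\{3\}\}$ and $\G_1=\{\{1,2,3\}\}$.
\end{remark}

\begin{proof}
Put $b=y/x$ and fix $0<\theta<1$. There is a constant $K>0$ such that $a_j(\G_0)>K(\theta x)^j$ and $a_j(\G_1)>K(\theta y)^j$ for all $j\ge0$.

Fix $N$. For $X\subseteq[N]$, let $\G_X\subseteq\G^{(N)}$ be the direct sum whose $\ell$th summand is $\G_1$ if $\ell\in X$, and $\G_0$ otherwise. The families $\G_X$ are pairwise disjoint. By the choice of $K$, for each $0\le j\le N$ there is an integer $M_j\geq 0$ with the following property. For every $X$ of size $j$, there is a rigid family $\R_X\subseteq\G_X+\B_1^{(M_j)}$ with
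\begin{equation}\label{eq:inner}
w(\R_X)\ge K^2(\theta x)^N\,b^j\rho^{M_j}.
\end{equation}
Indeed, take the direct sum of a family witnessing the bound on $a_{N-j}(\G_0)$ and one witnessing the bound on $a_j(\G_1)$, and permute the blocks.
\smallskip

(i) Let $\R\subseteq\B_b^{(N)}+\B_1^{(M)}$ be rigid. Write its members as $X\cup Z$, where $X\subseteq[N]$ and $Z$ is a subset of the $M$ extra points. For some $j$, the members with $|X|=j$ have total weight at least $w(\R)/(N+1)$. Define
$$\R'=\{R\cup Z:\ X\cup Z\in\R,\ |X|=j,\ R\in\R_X\}\subseteq\G^{(N)}+\B_1^{(M_j)}+\B_1^{(M)}.$$

We claim that $\R'$ is rigid. Consider a balanced sequence $(R_i\cup Z_i)$ in $\R'$, with $R_i\in\R_{X_i}$. Its restriction to the $\ell$th block is a balanced sequence in $\G$. Since $\G_1$ lies above $\G_0$, the index $\ell$ belongs to all or to an even number of the sets $X_i$. So $(X_i\cup Z_i)$ is a balanced sequence in $\R$, and all its terms are equal to some $X\cup Z$. Now $(R_i)$ is a balanced sequence in the rigid family $\R_X$, and it is constant as well.

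By~\eqref{eq:inner}, we have $w(\R')\rho^{-M_j-M}\ge K^2(\theta x)^N w(\R)\rho^{-M}/(N+1)$. Taking the supremum over $\R$, we get
$$a_N(\G)\ge\frac{K^2(\theta x)^N}{N+1}\,a_N(\B_b).$$
Take $N$th roots, let $N\to\infty$, and then let $\theta\to1$. This gives $\Theta(\G)\ge x\varphi(b)$. The second inequality in (i) is Lemma~\ref{lem:slope}.
\smallskip

(ii) Repeat the construction with $M=0$ and with the whole of $\B_b^{(N)}$ in the role of $\R$. This time the sets $X_i$ coincide because $\G_0$ and $\G_1$ are separated, so $\R'$ is again rigid. As $w(\R)=(1+b)^N$, we obtain $\Theta(\G)\ge x(1+b)=x+y$.
\end{proof}

\section{Constructions from Sets of Odd Size}\label{sec:odd}

For a nonempty set $X$ of weighted points, let $\OO(X)$ be the family of all subsets of $X$ of odd size, and let
$$\Omega(X)=\Theta(\OO(X)).$$
By~\eqref{eq:parity} with $L=X$, the kernel of a balanced sequence in $\OO(X)$ has odd size. In particular, it is never empty. Therefore, for $v\notin X$, the families $\OO(X)$ and $\{\{v\}\}$ are separated, and Lemma~\ref{lem:sub}(ii) gives
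\begin{equation}\label{eq:single}
\Omega(X\cup\{v\})\ge\Theta\big(\OO(X)\cup\{\{v\}\}\big)\ge\Omega(X)+w(v).
\end{equation}
By induction, $\Omega(X)\ge\sum_{v\in X}w(v)$. Our first construction adds many more sets through the new point $v$.

\medskip
\textbf{Construction 1:} Let $X$ and $Y$ be disjoint nonempty sets, and let $v\notin X\cup Y$. Put
$$\G_0=\OO(X\cup Y)\cup\{\{v\}\},\qquad \G_1=\{\{v\}\}+\OO(X)+\OO(Y).$$
All members of these two families have odd size.

\begin{lemma}\label{lem:rec}
In Construction 1, $\G_1$ lies above $\G_0$. Consequently,
$$\Omega(X\cup Y\cup\{v\})\ge\Omega(X\cup Y)+w(v)\big(1+c\,\Omega(X)\,\Omega(Y)\big).$$
\end{lemma}

\begin{proof}
Consider a balanced sequence in $\G_0\cup\G_1$. Its kernel $S$ is nonempty.
\smallskip

\noindent\emph{Case A}: $S$ contains a point other than $v$.

Then no term is equal to $\{v\}$, so a term belongs to $\G_1$ if and only if it contains $v$. This holds for all terms or for an even number of them.
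\smallskip

\noindent\emph{Case B}: $S=\{v\}$.

Then each term is either $\{v\}$ or a member of $\G_1$. So a term belongs to $\G_1$ if and only if it meets $X$ in an odd number of points. By~\eqref{eq:parity} with $L=X$, the number of such terms is even.
\smallskip

We have $\Theta(\G_0)\ge\Omega(X\cup Y)+w(v)$ by~\eqref{eq:single}, and $\Theta(\G_1)\ge w(v)\Omega(X)\Omega(Y)$ by Lemma~\ref{lem:basic}. The inequality now follows from Lemma~\ref{lem:sub}(i).
\end{proof}

The point of this construction is that $\{v\}$ can be placed in $\G_0$ although it contains $v$. Thus it contributes $w(v)$, rather than $cw(v)$.

To start the recursion, we use the $14$ triples of Tur\'an's classical hypergraph on six points that contains no four triples on four points; see~\cite{Ke11}.

\medskip
\textbf{Construction 2:} Split six points of weight $1$ into pairs $V_1,V_2,V_3$, with indices taken modulo~$3$. Let $\Sg$ consist of the $6$ singletons, let $\D$ consist of the $6$ triples $\{v\}\cup V_{i+1}$ with $v\in V_i$, and let $\T$ consist of the $8$ triples that meet all three pairs.

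\begin{lemma}\label{lem:six}
If $X$ consists of six points of weight $1$, then $\Omega(X)\ge6\rho+8c$.
\end{lemma}

\begin{proof}
Consider a nonconstant balanced sequence in $\Sg\cup\D\cup\T$. Its kernel has odd size and is not a triple, so it is a singleton $\{v\}$, say with $v\in V_i$. Writing $V_{i-1}=\{u,u'\}$, the possible terms outside $\T$ are
$$\{v\},\qquad \{v\}\cup V_{i+1},\qquad \{u\}\cup V_i,\qquad \{u'\}\cup V_i.$$
Each of these meets $V_{i+1}$ in an even number of points, while each member of $\T$ meets it in one point. By~\eqref{eq:parity}, the number of terms in $\T$ is even.

Suppose that there are no terms in $\T$. Each of the three displayed triples has a point that lies in none of the other displayed sets. This point is not in the kernel, so the triple occurs an even number of times. Hence the number of terms in $\D$ is even.

We have shown that $\T$ lies above $\Sg\cup\D$, and that $\D$ lies above $\Sg$. As balanced sequences have odd length, we have also shown that $\T$ and $\D$ are rigid. The family $\Sg$ is rigid because kernels are nonempty. So $\Sg$, $\D$, $\T$ have capacities $6$, $6$, $8$. Lemma~\ref{lem:sub}(i) first gives $\Theta(\Sg\cup\D)\ge6\varphi(1)=6\rho$, and then $\Theta(\Sg\cup\D\cup\T)\ge6\rho+8c$.
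\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We add points of small weight to Construction 2, one at a time, using Construction 1. Comparing the result with the upper bound of Lemma~\ref{lem:basic}(iv) leads to the following inequality.

\begin{proposition}\label{prop:ineq}
Let $g(x)=3+c+(1+2c)x+cx^2+c^2x^3/3$. For every $s>0$,
\begin{equation}\label{eq:main}
\rho^6e^{cs}\ \ge\ 6\rho+8c+s+c\int_0^s g(x/2)^2\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Fix $s$, let $t$ be a large integer, and put $b=s/t$. Write $\Omega(n,k)$ for $\Omega(X)$, where $X$ consists of $n$ points of weight $1$ and $k$ points of weight $b$. Below, $0\le k\le t$. The terms $O(b)$ come from replacing Riemann sums of polynomials by integrals, and their implied constants depend only on $s$.

First, apply Lemma~\ref{lem:rec} with $X$ a single point of weight $1$, with $Y$ a set of $k$ points of weight~$b$, and with $w(v)=b$. Since $\Omega(Y)\ge kb$, we get
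$$\Omega(1,k+1)\ge\Omega(1,k)+b(1+ckb).$$
By~\eqref{eq:single}, this also holds for $k=0$. As $\Omega(1,0)=1$, summation gives
$$\Omega(1,k)\ge1+kb+c(kb)^2/2-O(b).$$

Next, we have $\Omega(2,0)\ge2$, and Lemma~\ref{lem:rec} yields $\Omega(3,0)\ge3+c$ and
$$\Omega(3,k+1)\ge\Omega(3,k)+b\big(1+c\,\Omega(2,0)\,\Omega(1,k)\big).$$
Therefore,
$$\Omega(3,k)\ge3+c+\int_0^{kb}\Big(1+2c\big(1+x+cx^2/2\big)\Big)dx-O(b)=g(kb)-O(b).$$

Finally, split six points of weight $1$ and $k$ points of weight $b$ as evenly as possible between $X$ and $Y$. Lemma~\ref{lem:rec} gives
$$\Omega(6,k+1)\ge\Omega(6,k)+b\big(1+c\,\Omega(3,\lfloor k/2\rfloor)\,\Omega(3,\lceil k/2\rceil)\big).$$
Summing over $k<t$ and using Lemma~\ref{lem:six}, we obtain
$$\Omega(6,t)\ge6\rho+8c+s+c\int_0^sg(x/2)^2\,dx-O(b).$$

On the other hand, $\Omega(6,t)\le\rho^6\varphi(s/t)^t$ by Lemma~\ref{lem:basic}(iv). By Lemma~\ref{lem:slope}, $\varphi(s/t)^t\to e^{cs}$ as $t\to\infty$, and~\eqref{eq:main} follows.
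\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compl}, it is enough to show that $\rho>1.551$. Suppose that $\rho\le1.551$. Then $c\le0.551$, by Lemma~\ref{lem:slope}. Also $c>0$, since otherwise~\eqref{eq:main} would fail for large $s$.

Choose $s=1.1/c$ in~\eqref{eq:main}, and substitute $x=2y/c$. With $h(y)=y+y^2+y^3/3$, we have $g(y/c)=c+3+2y+h(y)/c$. Thus
\begin{equation}\label{eq:scaled}
e^{1.1}\rho^6-6\rho\ \ge\ 8c+\frac{1.1}{c}+2\int_0^{0.55}\Big(c+3+2y+\frac{h(y)}{c}\Big)^2dy.
\end{equation}
Expanding the square leaves four integrals of explicit polynomials:
\begin{align*}
\int_0^{0.55}(3+2y)\,dy&=1.9525,&
\int_0^{0.55}\big((3+2y)^2+2h(y)\big)\,dy&>7.4155,\\
\int_0^{0.55}(3+2y)h(y)\,dy&>0.80638,&
\int_0^{0.55}h(y)^2\,dy&>0.1213.
\end{align*}
Hence the right-hand side of~\eqref{eq:scaled} is at least
$$P(c)=1.1c^2+15.81c+14.831+\frac{4.3255}{c}+\frac{0.2426}{c^2}.$$
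The function $P$ is convex on $(0,\infty)$, with $P(0.55)>32.5257$ and $-0.2<P'(0.55)<0$. Since $c\le0.551$, its tangent line at $0.55$ shows that
$$P(c)>32.5257-0.2\cdot0.001>32.525.$$

The left-hand side of~\eqref{eq:scaled} is increasing in $\rho$ for $\rho\ge1$. As $e^{1.1}<3.0042$ and $1.551^6<13.9211$, it is less than
$$3.0042\cdot13.9211-9.306<32.516.$$
This contradiction proves the theorem.
\end{proof}

\section{Concluding remarks}

Rigid families also arise from linear algebra. Given vectors $u_1,\dots,u_n,z$ over $\mathbb F_2$, take all sets $G\subseteq[n]$ for which the vectors $u_j$, $j\in G$, are linearly independent and add up to $z$. The vectors in the kernel of a balanced sequence of such sets also add up to $z$, so by independence the kernel is equal to every term. Tolhuizen~\cite{To00} used families of this kind to construct cancellative families of size $(1.5-o(1))^n$. By a theorem of Frankl and F\"uredi~\cite{FrF84}, no cancellative family has a larger growth rate. The bound of~\cite{FrPP24} passes this barrier by about $0.002$, and Theorem~\ref{thm:main} passes it by more than $0.05$.
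\smallskip

Our proof refers to extremal families that it does not exhibit, and it gives no estimate on how large $n$ must be. It would be good to have an explicit family of comparable size.
\smallskip

We have not determined $\mu_{odd}$, and we do not expect $1.551$ to be its value. With one exception, each use of Lemma~\ref{lem:sub}(i) above replaces $\varphi(b)$ by the linear bound $1+cb$, which is probably wasteful when $b$ is not small. We know of no upper bound for $\mu_{odd}$ better than those for $\mu$, and the question from~\cite{FrPP24} of whether $\mu_{odd}<\mu$ remains open.

\end{document}
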